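\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\KK}{\mathcal K}

\begin{document}

\title{Competition between interlayer pairing and density waves in a bilayer of dipolar fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attraction between two layers of dipolar fermions favors interlayer pairs, but it also favors a density wave. Numerical solutions of the gap equation with self-consistent screening have indicated that pairing eliminates the density wave. Here we study this competition analytically in the unrestricted Hartree-Fock-Bogoliubov theory with bare dipolar interactions, which includes exchange, deformations of the order parameter, and modulations of any amplitude. For layer spacings $d$ up to the dipolar length $r_0$, we prove that the uniform $s$-wave superfluid is the only ground state if $k_{\rm F}r_0\le c_1(r_0/d)^{5/8}$, and that no state of uniform density is a ground state if $k_{\rm F}r_0\ge c_2(r_0/d)^{5/8}$, with absolute constants $c_1$ and $c_2$. Pairing therefore postpones the density wave without removing it, and the exponent of the mean-field phase boundary is exactly $5/8$. We also show that in the first regime the static density response is at most of order $(d/r_0)^{5/4}$ times the free density of states, at all wave vectors. The compressibility reaches this bound and is parametrically larger than the superfluid polarization bubble.
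\end{abstract}

\maketitle

\section{Introduction}

Fermionic dipoles polarized perpendicular to two parallel planes repel each other within a plane and attract each other at short distances across the planes. Reducing the layer spacing $d$ turns weakly bound Cooper pairs into tight dimers, so the bilayer realizes a crossover from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC)~\cite{Pikovski,Baranov,Zinner,Matveeva}. The same attraction lowers the energy of a density modulation that is in phase in the two layers. Calculations of the normal-state response accordingly find that a second layer promotes a density-wave instability (DWI)~\cite{Babadi,Block,Marchetti}.

Whether this instability survives pairing was examined by Mazloom and Abedinpour~\cite{MA}. They screened the interlayer interaction in the random-phase approximation (RPA), with a Hubbard local field factor. With normal-state screening a DWI appears, for example at $d<0.23\,r_0$ when $k_{\rm F}r_0=1$. With the polarization bubble of the self-consistent superfluid it disappears at the parameters they examined, and they concluded that density waves are not expected in this system. The bubble, however, keeps the order parameter fixed while the density varies, and a linear response cannot exclude a first-order transition. Other approaches point the opposite way. Zinner \textit{et al.}~\cite{Zinner} found a roton instability in a dimer model without exchange, which they regarded as speculative. Matveeva and Giorgini~\cite{Matveeva} inferred a crystal at strong coupling from Monte Carlo results for single layers.

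Here we address the question in the unrestricted Hartree-Fock-Bogoliubov (HFB) theory at zero temperature. The second variation of its energy gives the conserving RPA, with exchange and order-parameter fluctuations, and its global minimum also accounts for finite modulations. We use the bare interactions, with no cutoff and no local field factor. Our main result is that, for $d\le r_0$, the uniform superfluid gives way to a modulated state at a coupling $\lambda=k_{\rm F}r_0$ in the range
\be\label{main}
c_1(r_0/d)^{5/8}\le\lambda\le c_2(r_0/d)^{5/8}.
\ee
This proves the conclusion of Ref.~\cite{MA}, in a nonlinear form, at every fixed $\lambda$ and sufficiently small $d$. It also shows that in HFB theory the conclusion fails at every spacing once the density is high enough.

The closest rigorous work concerns the BCS functional without direct and exchange terms, whose minimizers are translation invariant for interactions with a nonpositive Fourier transform~\cite{HS}, and near the critical temperature for a class of radial interactions~\cite{Deuchert}. Those terms are the ones that drive a density wave. They were included by Br\"aunlich, Hainzl and Seiringer, either with translation invariance assumed~\cite{BHS1} or in an energy expansion for a dilute trapped gas with bounded interactions~\cite{BHS2}. We borrow the expansion of the energy around a uniform solution from Refs.~\cite{HS,Deuchert}, and the projection on the pair wave function from Ref.~\cite{BHS2}. The new ingredient is a pointwise inequality that controls the singular direct and exchange terms for deformations of any size.

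In Sec.~\ref{model} we introduce the model and reduce the HFB problem to a single density matrix. Section~\ref{fluct} expresses the energy of an arbitrary deformation of the paired state. In Sec.~\ref{results} we state and prove our results, and Sec.~\ref{concl} discusses their scope. The properties of the uniform solution are derived in the Appendix.

\section{Model and formalism}\label{model}

\subsection{Model Hamiltonian}

We consider identical fermions of mass $m$ in layers $a$ and $b$, without tunneling. We set $\hbar=m=r_0=1$, where $r_0=mC_{\rm dd}/(4\pi\hbar^2)$. The kinetic energy of a particle is then $p^2/2$, and a density $n$ per layer corresponds to $\lambda^2=4\pi n$. The intralayer and interlayer interactions are
\be
V_{\rm S}(r)=\frac1{r^3},\qquad V_{\rm D}(r)=-K(r),\qquad K(r)=\frac{2d^2-r^2}{(r^2+d^2)^{5/2}}.
\ee
The Fourier transform $\hat K(q)=2\pi qe^{-qd}$ is positive for $q\ne0$, and $\int K=0$. We write $\int_k=\int d^2k/(2\pi)^2$. The notation $A\lesssim B$ means $A\le CB$, where $C$ and $c$ denote positive constants independent of $n$, $d$ and the state. Norms are $L^2$ norms.

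The sum $V_+=V_{\rm S}+V_{\rm D}$ is a positive mixture of Gaussians,
\be\label{gauss}
V_+(r)=\frac2{\sqrt\pi}\int_0^\infty dt\,\sqrt t\;\omega(td^2)\,e^{-tr^2},\qquad \omega(z)=1+(1-2z)e^{-z}\in[\tfrac12,2].
\ee
Hence $V_+$ is decreasing, $\frac12r^{-3}\le V_+\le2r^{-3}$, and $|\nabla V_+|\lesssim r^{-4}$. The well $J=K(0)-K$ satisfies
\be\label{J}
\min\{r^2/s^4,\,d^{-3}\}\lesssim J(r)\le6r^2/s^4,\qquad s=d^{5/4}.
\ee
The length $s$ is the size of a tightly bound dimer, and the parameter that governs our results is
\be
\varepsilon=ns=\lambda^2d^{5/4}/(4\pi).
\ee

Let $e_0$ and $e_1$ be the lowest two min-max values of the two-body operator $p^2+J$. The binding energy is $E_b=K(0)-e_0$. For $0<d\le1$,
\be\label{two}
e_0\lesssim s^{-2},\qquad e_1-e_0\gtrsim s^{-2},\qquad E_b\gtrsim d^{-3}.
\ee
Indeed, as $d\to0$ the harmonic approximation at a unique nondegenerate minimum~\cite{Simon83} gives $s^2e_0\to2\sqrt6$ and $s^2e_1\to4\sqrt6$. At every $d>0$ a bound state exists because $\int K=0$~\cite{Simon76}. The ground state is nondegenerate, and $e_0,e_1$ are continuous in $d$.

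\subsection{Hartree-Fock-Bogoliubov formalism}

A quasi-free state is specified by its normal and anomalous density matrices $\gamma_{ll'}(x,y)$ and $\alpha_{ll'}(x,y)$, with $l,l'\in\{a,b\}$. As matrices of operators they obey $\gamma-\gamma^2\ge\alpha\alpha^\dagger$~\cite{BLS}. We admit all such states that have finite kinetic energy per area and are periodic, with an arbitrary lattice of periods. This includes stripes, crystals, supersolids, finite-momentum pairing, intralayer pairing and interlayer coherence.

We denote the trace per unit area by $\tau$, the average over $x$ in a unit cell by $\av{\cdot}$, and put $\aav{\cdot}=\av{\int d^2y\,\cdot\,}$. Interactions are evaluated at $r=x-y$. A prime on a density means that it is taken at $y$ instead of $x$. With $\rho_l(x)=\gamma_{ll}(x,x)$ and $\KK(A)=\aav{K|A|^2}$, the energy per area is
\be\label{E}
\mathcal E=\frac12\sum_l\Big[\tau(p^2\gamma_{ll})+\aav{V_{\rm S}(\rho_l\rho_l'-|\gamma_{ll}|^2+|\alpha_{ll}|^2)}\Big]-\aav{K\rho_a\rho_b'}-\KK(\alpha_{ab})+\KK(\gamma_{ab}).
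\ee

For a single-layer density matrix $0\le\gamma\le1$ we now put $\alpha=\sqrt{\gamma-\gamma^2}$, $Q=\rho\rho'-|\gamma|^2\ge0$, and
\be\label{F}
F(\gamma)=\tau(p^2\gamma)-\KK(\alpha)-\KK(\gamma)+\aav{V_+Q}.
\ee
This is the energy of the state with $\gamma_{aa}=\gamma_{bb}^*=\gamma$, $\alpha_{ab}=\alpha$ and $\gamma_{ab}=\alpha_{ll}=0$. Every admissible state satisfies
\be\label{red}
\mathcal E\ge\tfrac12\big[F(\gamma_{aa})+F(\gamma_{bb})\big].
\ee

To show this we adapt an argument for the attractive Hubbard model~\cite{Lieb89,BLS}. We have $\KK(A)=\int_q\hat K(q)\,\tau(A^\dagger e^{iqx}Ae^{-iqx})$. For $X\ge0$ let $\Phi(X)=\KK(X^{1/2})$. Since $\hat K\ge0$, the polar decomposition and the Schwarz inequality give
\be
|\KK(A)|\le\tfrac12\big[\Phi(AA^\dagger)+\Phi(A^\dagger A)\big].
\ee
Lieb's theorem states that ${\rm Tr}\,X^{1/2}Y^{1/2}$ is jointly concave~\cite{Lieb73}. Applied at each Bloch momentum, it shows that $\Phi$ is concave. As $\Phi$ is also nonnegative and homogeneous of degree one, it is superadditive and increasing. It is unchanged by complex conjugation. The diagonal blocks of the constraint imply
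\be\label{blocks}
\gamma_{aa}-\gamma_{aa}^2\ge\gamma_{ab}\gamma_{ab}^\dagger+\alpha_{ab}\alpha_{ab}^\dagger,\qquad
\gamma_{bb}-\gamma_{bb}^2\ge\gamma_{ab}^\dagger\gamma_{ab}+(\alpha_{ab}^\dagger\alpha_{ab})^*.
\ee
Therefore $|\KK(\alpha_{ab})|+|\KK(\gamma_{ab})|\le\frac12\sum_l\Phi(\gamma_{ll}-\gamma_{ll}^2)$. Positivity of $\hat K$ also gives $\aav{K\rho_a\rho_b'}\le\frac12\sum_l\aav{K\rho_l\rho_l'}$. Dropping the positive terms $V_{\rm S}|\alpha_{ll}|^2$ and using $V_{\rm S}Q-K\rho\rho'=V_+Q-K|\gamma|^2$, we obtain Eq.~\eqref{red}.

\section{Deformations of the paired state}\label{fluct}

In this section we assume that $d\le1$ and that $\varepsilon$ is below a small absolute constant. This does not require $\lambda$ to be small.

\subsection{Uniform paired state}

The gap and number equations, including the Fock self-energy, read
\be\label{gap}
\begin{gathered}
\xi_k=\frac{k^2}2+2\pi\int_{k'}|k-k'|\gamma_0(k')-\mu,\qquad \Delta_k=\int_{k'}\hat K(k-k')\alpha_0(k'),\\
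E_k=\sqrt{\xi_k^2+\Delta_k^2},\qquad \alpha_0=\frac{\Delta}{2E},\qquad \gamma_0=\frac12\Big(1-\frac\xi E\Big),\qquad \int_k\gamma_0=n.
\end{gathered}
\ee
In the Appendix we construct a radial solution with $\alpha_0(k)>0$. In real space we write $\alpha_0(r)=\psi_0\phi(r)$ with $\|\phi\|=1$, and $\gamma_0(r)=ng_0(r)$. Let $\vartheta$ be the normalized Gaussian of width $s$, and let $h(r)=\min\{1,r^2/s^2\}$. The solution has the following properties.

(i) $\xi_k\gtrsim d^{-3}$, $\gamma_0(k)\lesssim nd^2\le\varepsilon$, and $\int_kk^2\gamma_0\lesssim n/s^2$. In particular $\|\gamma_0\|^2=n-\psi_0^2\lesssim\varepsilon n$.

(ii) The operator $2E(p)-K$ annihilates $\phi$. On functions orthogonal to $\phi$ it is at least $c(p^2+s^{-2})$, and on all functions it is at most $C(p^2+s^{-2}+r^2/s^4)$. Moreover $E_{k+q/2}+E_{k-q/2}\ge2E_k+q^2/8$.

(iii) $\|r\phi\|\lesssim s$, $\|r\nabla\phi\|\lesssim1$, $(\vartheta,\phi)\gtrsim1$, and $(\vartheta,\phi*\vartheta)\gtrsim s$.

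(iv) $1-g_0\lesssim h$, and $|g_0|\le1/2$ for $r\ge\kappa_0s$, with an absolute constant $\kappa_0$.

\subsection{Energy of a finite deformation}

Let $\gamma$ be any periodic density matrix, and let $\delta$ denote differences from the uniform solution. We collect $\alpha$ and $\gamma$ in the two-component kernel $B=(\alpha,\gamma)$, and regard its row $B_x=B(x,\cdot)$ as a vector in $L^2(\mathbb R^2;\mathbb C^2)$. Because $\alpha^2+\gamma^2=\gamma$,
\be\label{rows}
(B_y,B_x)=\gamma(x,y),\qquad \|B_x\|=\sqrt{\rho(x)}\equiv f(x).
\ee
Thus $Q=\det G$, where $G(x,y)$ is the $2\times2$ Gram matrix of $B_x$ and $B_y$. For the uniform rows $B^0_x$ it is $G_0=n\left(\begin{smallmatrix}1&g_0\\g_0&1\end{smallmatrix}\right)$.

The expression \eqref{F} is a quadratic polynomial in $\alpha$ and $\gamma$. Using $\int K=0$ and $\int d^2r\,(1-\cos k\cdot r)/r^3=2\pi|k|$, the part of $F-2\mu\tau(\gamma)$ linear in $\delta B$ is $2\tau(\xi\,\delta\gamma-\Delta\,\delta\alpha)$. We insert $\xi=E(1-2\gamma_0)$ and $\Delta=2E\alpha_0$, and use $\alpha^2+\gamma^2=\gamma$ for both states. The linear part then equals $2\tau[E(\delta\alpha^2+\delta\gamma^2)]$. Adding the quadratic part gives the exact identity
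\be\label{id}
F(\gamma)-F(\gamma_0)-2\mu\,\tau(\delta\gamma)=D+\aav{V_+\det(G-G_0)},
\ee
where
\be
D=\aav{\delta B^*\cdot L\,\delta B},\qquad L=E(p_x)+E(p_y)-K(x-y).
\ee

To see what $D$ controls, we put $R=(x+y)/2$ and write $\delta B=u(R)\phi(r)+\eta(R,r)$, with $\eta$ orthogonal to $\phi$ in the variable $r$. The envelope $u=(u_1,u_2)$ is real, because $\delta\alpha$ and $\delta\gamma$ are Hermitian and $\phi$ is real and even. Property (ii) gives
\be
\av{|\nabla u|^2}+\aav{|\nabla_R\eta|^2+|\nabla_r\eta|^2+s^{-2}|\eta|^2}\lesssim D.
\ee
It is more convenient to freeze the envelope at $x$ and define
\be
\zeta_x=\delta B_x-u(x)\phi_x,\qquad \phi_x=\phi(x-\cdot).
\ee
As a kernel, $\zeta=[u(R)-u(x)]\phi+\eta$. At fixed $r$ we have $\av{|u(R)-u(x)|^2}\le\frac14r^2\av{|\nabla u|^2}$. The first two bounds in (iii) then yield
\be\label{coerc}
\av{|\nabla u|^2}+\av{\|\nabla_x\zeta_x\|^2}+s^{-2}\av{\|\zeta_x\|^2}\lesssim D.
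\ee
We measure the total deformation by
\be
X=\av{b^2},\qquad b(x)=\|\delta B_x\|.
\ee
Note that $\av{|u|^2}\le X$ and $|f-\sqrt n|\le b$.

\subsection{Direct and exchange energies}

The last term of Eq.~\eqref{id} has no definite sign. With ${\rm adj}\,G_0=n\left(\begin{smallmatrix}1&-g_0\\-g_0&1\end{smallmatrix}\right)$ we split it as
\be\label{split}
\det(G-G_0)=(\sqrt Q-\sqrt{Q_0})^2-\Lambda,\qquad \Lambda={\rm tr}(G\,{\rm adj}\,G_0)-2\sqrt{QQ_0}.
\ee
We need two pointwise inequalities.

The first shows that the two pieces together control the density. Write $\gamma=ff'g$, $w=\sqrt{1-|g|^2}$ and $w_0=\sqrt{1-g_0^2}$. Direct substitution gives
\be
\Lambda=n(f-f')^2+nff'\big[|g-g_0|^2+(w-w_0)^2\big]\ge0.
\ee
Put $t=\sqrt{ff'}$, so that $|f-t|\le|f-f'|$, $\sqrt Q=t^2w$ and $\sqrt{Q_0}=nw_0$. Comparing both $t\sqrt{w_0}$ and $\sqrt{nw_0}$ with $t\sqrt w$, we find
\[
w_0\sqrt n\,|t-\sqrt n|\le|\sqrt Q-\sqrt{Q_0}|+\sqrt n\,t\,|w-w_0|.
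\]
By (iv), it follows that
\be\label{point1}
n(f-\sqrt n)^2\lesssim(\sqrt Q-\sqrt{Q_0})^2+\Lambda\qquad\text{for }r\ge\kappa_0s.
\ee

The second bounds $\Lambda$ from above. Let $A$ be any multiple of a unitary matrix on $\mathbb C^2$, and put $z_x=B_x-AB^0_x$ and $z_y=B_y-AB_y^0$. Then
\be\label{point2}
\Lambda\le2n\Big[(1-g_0)\big(\|z_x\|^2+\|z_y\|^2\big)+g_0\|z_x-z_y\|^2\Big].
\ee
To prove this, let $\mathsf B$ be the linear map on $\mathbb C^2$ with columns $B_x$ and $B_y$, and let $\mathsf S=({\rm adj}\,G_0)^{1/2}$. The singular values of $\mathsf{BS}$ obey $\sigma_1^2+\sigma_2^2={\rm tr}(G\,{\rm adj}\,G_0)$ and $\sigma_1\sigma_2=\sqrt{QQ_0}$. Hence $\Lambda=(\sigma_1-\sigma_2)^2$. The map $A\mathsf B^0\mathsf S$ has two equal singular values $\sigma$, since $\mathsf SG_0\mathsf S=Q_0$. By Mirsky's inequality~\cite{Mirsky}, the sum of squared differences of the singular values of two maps is at most their squared Hilbert-Schmidt distance. Thus
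\[
\Lambda\le2\sum_{i=1,2}(\sigma_i-\sigma)^2\le2\|(\mathsf B-A\mathsf B^0)\mathsf S\|_{\rm HS}^2,
\]
which is Eq.~\eqref{point2}.

The prefactor in Eq.~\eqref{point2} is the density $n$ of the uniform state, however large the local density of the deformed state may be. This is what allows us to treat modulations of any amplitude.

\section{Results and discussion}\label{results}

\subsection{Absence of density waves}\label{absence}

\textit{There is a constant $c_1>0$ such that, for $0<d\le1$ and $0<\lambda\le c_1d^{-5/8}$, every periodic quasi-free state satisfies}
\be\label{A}
\mathcal E-\mu\sum_l\av{\rho_l}\ge F(\gamma_0)-2\mu n+c\,\frac ns\sum_l\av{(\sqrt{\rho_l}-\sqrt n)^2}.
\ee
\textit{The minimum is attained only by the uniform paired state, up to the global phase of $\alpha_{ab}$. In particular, this is the unique ground state at mean density $n$ per layer.}

By Eqs.~\eqref{id} and \eqref{split}, the energy of a deformation is $D+P-N$, where
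\be
P=\aav{V_+(\sqrt Q-\sqrt{Q_0})^2},\qquad N=\aav{V_+\Lambda}.
\ee
We first bound $N$ in terms of $D$ and $X$, and then bound $X$.

In Eq.~\eqref{point2} we choose
\[
A=1+\frac1{\psi_0}\begin{pmatrix}u_1(x)&-u_2(x)\\u_2(x)&u_1(x)\end{pmatrix}.
\]
This is a multiple of a rotation because $u$ is real. With $u^\perp=(-u_2,u_1)$ and $\gamma_y^0=\gamma_0(y-\cdot)$,
\be
z_y=\zeta_y+[u(y)-u(x)]\phi_y-u^\perp(x)\,\gamma^0_y/\psi_0,
\ee
and $z_x$ follows by setting $y=x$. Property (i) gives $\|\gamma_y^0\|^2\lesssim\varepsilon\psi_0^2$, and (i) and (iv) give $\|\gamma_x^0-\gamma_y^0\|^2\lesssim\varepsilon h\psi_0^2$. Therefore
\be
\Lambda\lesssim n\Big[h\big(\|\zeta_x\|^2+\|\zeta_y\|^2+\varepsilon|u(x)|^2\big)+\|\zeta_x-\zeta_y\|^2+|u(x)-u(y)|^2\Big].
\ee
We average over $x$ at fixed $r$. By Eq.~\eqref{coerc}, $\av{\|\zeta_x-\zeta_y\|^2}\lesssim s^2hD$ and $\av{|u(x)-u(y)|^2}\lesssim\min\{r^2D,X\}$. We then integrate against $V_+\le2/r^3$, using $\int d^2r\,h/r^3=4\pi/s$. The result is
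\be\label{N}
N\lesssim\varepsilon D+\varepsilon\frac nsX+n\sqrt{DX}\lesssim\sqrt\varepsilon\Big(D+\frac nsX\Big).
\ee
In particular, $N$ is finite.

Next we show that the density and $D$ together control the whole deformation:
\be\label{X}
X\lesssim\av{(f-\sqrt n)^2}+s^2D.
\ee
Let $\psi=\psi_0+u_1$, and let $\psi_-$ be its negative part. The operator $\alpha$ is positive and has the kernel $\psi(y)\phi(y-y')$ plus the first component of $\zeta$. Its expectation in $\vartheta(x-\cdot)$, together with $|\phi*\vartheta|\le1$, gives
\[
0\le\psi(x)\,(\vartheta,\phi*\vartheta)+\int d^2y\,\vartheta(x-y)\big[|\psi(y)-\psi(x)|+\|\zeta_y\|\big].
\]
Since $\int\vartheta\lesssim s$, property (iii) and Eq.~\eqref{coerc} imply $\av{\psi_-^2}\lesssim s^2D$.

At points where $f\ge2\sqrt n$ we simply have $b\le f+\sqrt n\le3(f-\sqrt n)$. At the remaining points, Eq.~\eqref{rows} gives
\[
|\delta\gamma(x,y)|\le2\sqrt n\,b(y)+\sqrt n\,b(x).
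\]
The row $\delta\gamma_x$ equals $u_2(x)\phi_x$ plus the second component of $\zeta_x$. Its scalar product with $\vartheta(x-\cdot)$ therefore yields
\[
|u_2|\lesssim\|\zeta_x\|+\sqrt{ns^2}\,(b+\tilde b),\qquad \tilde b=\vartheta*b\Big/\!\int\vartheta.
\]
The row $B_x$ differs by at most $|u_2|+\|\zeta_x\|$ from $(\psi\phi_x,\gamma_x^0)$, whose norm is $\sqrt{\psi^2+n-\psi_0^2}$. Since $\psi_0^2\ge n/2$, this gives
\[
\big||\psi|-\psi_0\big|\lesssim|f-\sqrt n|+|u_2|+\|\zeta_x\|.
\]
Finally, $|u_1|\le\big||\psi|-\psi_0\big|+2\psi_-$ and $b\le|u|+\|\zeta_x\|$. Hence at every point
\be
b\lesssim|f-\sqrt n|+\psi_-+\|\zeta_x\|+\sqrt{ns^2}\,(b+\tilde b).
\ee
We square and average. Because $\av{\tilde b^2}\le X$ and $ns^2\le\varepsilon$, the last term can be absorbed on the left. This proves Eq.~\eqref{X}.

Integrating Eq.~\eqref{point1} against $V_+\ge1/(2r^3)$ over $r\ge\kappa_0s$ gives $(n/s)\av{(f-\sqrt n)^2}\lesssim P+N$. With Eq.~\eqref{X} we get $(n/s)X\lesssim P+N+\varepsilon D$. Equation~\eqref{N} now reads $N\lesssim\sqrt\varepsilon\,(D+P+N)$. For small $\varepsilon$ this means $N\le(D+P)/2$, so
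\be
D+P-N\ge\tfrac12(D+P)\gtrsim\frac nsX\ge\frac ns\av{(f-\sqrt n)^2}.
\ee
Together with Eq.~\eqref{red}, this proves Eq.~\eqref{A}.

A minimizer has $X=0$ in both layers, that is, $\gamma_{aa}=\gamma_{bb}=\gamma_0$. Taking the trace of Eq.~\eqref{blocks} against $E(p)$ and using $\KK(\alpha_0)=2\tau(E\alpha_0^2)$, we obtain
\be
\mathcal E-F(\gamma_0)\ge\frac12\sum_l\aav{V_{\rm S}|\alpha_{ll}|^2}+\aav{\alpha_{ab}^*L\alpha_{ab}}+\aav{\gamma_{ab}^*(L+2K)\gamma_{ab}}.
\ee
Because $\hat K>0$ almost everywhere, the form of $L+2K$ on a nonzero kernel strictly exceeds that of $L$ on the modulus of its Fourier transform. Hence $\alpha_{ll}=\gamma_{ab}=0$. By (ii), $\alpha_{ab}$ is a multiple of $\alpha_0$, and equality of the energies fixes the modulus of this multiple to one. This completes the proof.

At any fixed $\lambda$ the result applies once $d\le\min\{1,(c_1/\lambda)^{8/5}\}$. It thus covers the small-spacing part of the region where normal-state screening predicts a DWI. There it excludes first-order transitions as well as soft modes.

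\subsection{Screening in the paired state}

Let $\Omega[v]$ be the infimum of the left side of Eq.~\eqref{A} after adding periodic potentials $v_a$ and $v_b$, which contribute $\sum_l\av{v_l\rho_l}$.

\textit{Under the conditions of Sec.~\ref{absence}, and for $|v_l|\le cn/s$,}
\be\label{B}
0\le\Omega[0]+n\sum_l\av{v_l}-\Omega[v]\le Cs\sum_l\av{v_l^2}.
\ee
\textit{For a constant $v_a=v_b=v$, the middle expression is at least $csv^2$.}

The first inequality follows by using the uniform state as a trial state. For the second, we write $\rho_l-n=2\sqrt n\,(f_l-\sqrt n)+(f_l-\sqrt n)^2$ and complete the square in Eq.~\eqref{A}.

For constant $v$ we take $\gamma=(1+t)\gamma_0$ with $|t|\le1/2$. The last term of Eq.~\eqref{id} is $t^2\int V_+Q_0\lesssim t^2n^2/s$, by (iv). The part $(\sqrt{1+t}-1)\alpha_0$ of $\delta\alpha$ is annihilated by $L$. By (i), the rest of $\delta B(k)$ is $O(|t|\sqrt{nd^2}\,\alpha_0)$, and its gradient is $O(|t|\sqrt{nd^2}\,|\nabla\alpha_0|)$. Properties (i)--(iii) then give $D\lesssim t^2n^2d^2/s^2\le t^2n^2/s$. The trial state changes the grand potential by at most $2nv+2nvt+Ct^2n^2/s$, and optimizing over $t$ proves the claim.

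Equation~\eqref{B} bounds the static susceptibility by $C\nu_0(d/r_0)^{5/4}$, where $\nu_0=m/(2\pi\hbar^2)$. The bound holds at every wave vector, for both in-phase and out-of-phase perturbations. Pairing therefore does suppress screening, as argued in Ref.~\cite{MA}, but by much less than the bubble suggests. Evaluated on the same state, the bubbles of Ref.~\cite{MA} satisfy
\be
|\Pi_\pm(q)|\le\int_k\frac{2[\gamma_0(k+q/2)+\gamma_0(k-q/2)]}{E_{k+q/2}+E_{k-q/2}}\lesssim nd^3=\varepsilon\sqrt d\;s,
\ee
and their RPA denominators are $1+O(nd^2)$. The compressibility, which is of order $s$, is larger by a factor of at least $c/(\varepsilon\sqrt d)$. The bubble describes the breaking of pairs, whereas the density can also be changed by moving intact pairs.

\subsection{Density waves at high density}

\textit{There is a constant $c_2$ such that, for all $d>0$ and $\lambda\ge c_2\max\{1,d^{-5/8}\}$, the energy per pair of every periodic quasi-free state with $\rho_a\equiv\rho_b\equiv n$ exceeds that of a crystal of the same mean density by at least $cn^{3/2}$.}

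By Eq.~\eqref{red} it suffices to compare values of
\be
e(\gamma)=\frac{F(\gamma)}n+K(0)=\frac1n\Big[\tau(p^2\gamma)+\aav{J|B|^2}+\aav{V_+Q}\Big],
\ee
in which all three terms are nonnegative. We assume $n\ge C_2\max\{1,1/s\}$ and fix $C_2$ below.

For the crystal we put one fermion of each layer at every site of a square lattice with spacing $n^{-1/2}$. Both occupy the same smooth orbital, supported in a disk of radius $\ell=\min\{s,\beta n^{-1/2}\}$ with $\beta\le1/4$. Then $\alpha=0$, and $Q=0$ when $x$ and $y$ lie in the same disk. The kinetic term is $O(\ell^{-2})$, and the $J$ term is $O(\ell^2/s^4)$. Using $|\nabla V_+|\lesssim r^{-4}$ for the last term, we find
\be\label{cr}
e_{\rm cr}\le S+C\big(\beta n^{3/2}+s^{-2}+n/\beta^2\big),\qquad S=\sum_{j\in\mathbb Z^2\setminus\{0\}}V_+(j/\sqrt n)\lesssim n^{3/2}.
\ee

Now let $\gamma$ have constant density. Then $|\gamma(x,y)|\le n$ and $\aav{|\gamma|^2}\le n$. Since $V_+$ is decreasing, the most favorable exchange hole is a full disk of area $\pi a^2=1/n$. Thus $e(\gamma)\ge n\int_{r>a}V_+$.

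We compare this integral with $S$ for each Gaussian in Eq.~\eqref{gauss}. With $z=t/(\pi n)$, the integral is $e^{-z}/z$ and the lattice sum is $\Theta(z)-1$, where
\[
\Theta(z)=\sum_{j\in\mathbb Z^2}e^{-\pi z|j|^2}=\Theta(1/z)/z.
\]
For $z\ge1$ we have $\Theta(z)-1\le4.2\,e^{-\pi z}<e^{-z}/z$. For $z\le1$,
\[
z\big[e^{-z}/z-\Theta(z)+1\big]\ge z^2/3-4.2\,e^{-\pi/z}>0.
\]
The integral therefore exceeds the sum for every $t$. Since $\omega\ge1/2$, scaling gives $e(\gamma)\ge S+cn^{3/2}$. After fixing $\beta$ small in Eq.~\eqref{cr}, we obtain the claim for $n\ge C_1\max\{1,s^{-4/3}\}$, with a suitable constant $C_1$.

Taking $C_2\ge C_1$, we are left with $s<1$ and $C_2/s\le n\le C_1s^{-4/3}$. In this range $e_{\rm cr}\le M/s^2$, with $M$ independent of $C_2$. Also $s^{1/3}\le C_1/C_2$, so $d$ is small when $C_2$ is large.

Suppose that $e(\gamma)\le2M/s^2$. Let $\theta(x)$ be the norm of the part of $B_x$ lying farther than $\kappa s$ from $x$. Equation~\eqref{J} gives
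\[
\av{\theta^2}\lesssim Mn/\min\{\kappa^2,d^{-1/2}\}.
\]
Choosing $\kappa$ and then $C_2$ large, we have $\av{\theta^2}\le n/16$. For $r>2\kappa s$, Eq.~\eqref{rows} implies $|\gamma(x,y)|\le\sqrt n\,[\theta(x)+\theta(y)]$, and hence $\av Q\ge3n^2/4$. Consequently
\be
e(\gamma)\ge\frac{3n}4\int_{r>2\kappa s}\frac{d^2r}{2r^3}=\frac{3\pi n}{8\kappa s}\ge\frac{3\pi C_2}{8\kappa s^2}.
\ee
For large $C_2$ this contradicts our assumption. Thus $e(\gamma)-e_{\rm cr}\ge M/s^2\gtrsim n^{3/2}$, which completes the proof.

The two bounds match because they express the same balance. In a uniform condensate, the exchange hole around a fermion is only as large as a dimer, and the repulsion costs an energy of order $n/s$ per pair. Pinning the pairs to lattice sites avoids this cost at the price of a zero-point energy of order $1/s^2$. The two are comparable when $ns\sim1$, which is Eq.~\eqref{main}.

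\section{Conclusion}\label{concl}

We have determined, up to constant factors, where the uniform superfluid ceases to be the HFB ground state of a dipolar bilayer with $d\le r_0$. Below $\lambda=c_1(r_0/d)^{5/8}$ it is the unique global minimum, and its static response is bounded at all wave vectors. Above $\lambda=c_2(r_0/d)^{5/8}$ it is replaced by a state of nonuniform density. The absence of a DWI found in Ref.~\cite{MA} thus holds in a stronger sense than linear stability, but only below a density set by the size of the pairs.

We have not evaluated $c_1$ and $c_2$, and we have not identified the optimal modulated state or the order of the transition. The restriction $d\le r_0$ can be replaced by any fixed multiple of $r_0$ at the cost of a smaller $c_1$. Our proof of uniformity does not extend to the BCS side of the crossover.

Finally, these are exact statements about the mean-field theory, which treats the repulsion between pairs to first order. The mapping to dipolar bosons places the crystallization of the exact ground state at $\lambda=7.5(8)$ as $d\to0$~\cite{Matveeva,Astra}. This agrees with our conclusion that density order survives pairing. It also indicates that correlations between the pairs eventually cut off the growth of the mean-field threshold.

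\appendix*
\section{Properties of the uniform paired state}

We take $d\le1$ and $\varepsilon$ small. We repeatedly use $s\le d$, $nd^2\le\varepsilon$, $s^{-2}\le d^{-3}$, $\|K\|\lesssim d^{-2}$ and $\|rK\|\lesssim d^{-1}$.

\textit{Existence.} For a translation-invariant state of density $n$,
\be\label{Fti}
F=\int_kk^2\gamma+2\pi\int_k\!\int_{k'}|k-k'|\gamma(k)\gamma(k')-\int_k\!\int_{k'}\hat K(k-k')\alpha(k)\alpha(k')\ge\int_kk^2\gamma-K(0)n.
\ee
We minimize over radial $0\le\gamma\le1$ with $\int_k\gamma=n$. Along a minimizing sequence $\int_kk^2\gamma$ is bounded, so no weight escapes to infinity. Under weak limits the first term is lower semicontinuous and the other two converge. By concavity, the weak limit of $\alpha$ is at most $\sqrt{\gamma-\gamma^2}$. Since $\hat K\ge0$, the limit $\gamma_0$ is a minimizer.

Let $\phi_2(k)>0$ be the normalized two-body ground state. Its eigenvalue equation gives $\phi_2(k)\le\|K\|/E_b\lesssim d$, and Eq.~\eqref{two} gives $\|k\phi_2\|\lesssim1/s$. The trial state $\gamma=n\phi_2^2\lesssim nd^2$ then yields
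\[
F(\gamma_0)\le-nE_b+Cn^2/d+Cn^2/s\le-nE_b+C\varepsilon n/s^2<0.
\]
Hence $\alpha_0\not\equiv0$, and Eq.~\eqref{Fti} gives $\int_kk^2\gamma_0\lesssim n/s^2$. It follows that $\Delta_k>0$ everywhere. The values $\gamma_0=0$ and $1$ cannot occur on a set of positive measure, since a shift by $t$ would gain a pairing energy of order $\sqrt t$ at a cost of order $t$. The Euler-Lagrange equation is therefore Eq.~\eqref{gap}.

In particular $(2E-K)\alpha_0=0$. In momentum space $\alpha_0$ is positive and the off-diagonal kernel $-\hat K$ is negative. By the Perron-Frobenius argument, zero is the lowest eigenvalue of $2E-K$ and is simple.

\textit{Chemical potential.} Let $\Sigma_k$ be the Fock term in $\xi_k$. We have
\be
\Delta_k\le\|K\|\sqrt n\lesssim\sqrt n\,d^{-2}\le\sqrt\varepsilon\,d^{-3},\qquad 0\le\Sigma_k\lesssim n(|k|+1/s)\lesssim\varepsilon(k^2+s^{-2}).
\ee
Wherever $\xi_k<0$ we have $\gamma_0>1/2$. The number equation thus requires $\xi_k\ge0$ at some $k^2\lesssim n$, and so $\mu\lesssim\varepsilon s^{-2}$. We now test $2E-K\ge0$ on $\phi_2$, using $E\le k^2/2+\Sigma+|\mu|+\Delta$. This gives $2|\mu|\ge E_b-C\sqrt\varepsilon\,d^{-3}$. Together the two bounds force $\mu\le-cd^{-3}$. Therefore
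\be
\xi\gtrsim d^{-3},\qquad \gamma_0\le\frac{\Delta^2}{4\xi^2}\lesssim nd^2,\qquad 0\le E-\xi\le\frac{\Delta^2}{2\xi}\lesssim\frac nd\le\varepsilon s^{-2},
\ee
which proves (i).

\textit{Spectral gap.} We can now write
\[
2E-K=p^2+J+W-e',\qquad 0\le W=2\Sigma+2(E-\xi)\lesssim\varepsilon(p^2+s^{-2}),
\]
with $e'=2\mu+K(0)$. The constant $e'$ is the lowest eigenvalue of $p^2+J+W$, so $e_0\le e'\le e_0+C\varepsilon s^{-2}$. The rest of the spectrum of that operator lies at or above $e_1$. By Eq.~\eqref{two}, $2E-K\ge cs^{-2}$ on functions orthogonal to $\phi$. Combining this with $2E-K\ge p^2-Cs^{-2}$ gives the lower bound in (ii). The upper bound follows from Eq.~\eqref{J}.

\textit{Size of the pair.} In this paragraph gradients are taken in momentum space. We have $|\nabla\Delta|\le\|rK\|\sqrt n\lesssim\sqrt n/d$, $|\nabla\Sigma|\le2\pi n$ and $\Delta/E\lesssim\sqrt n\,d$. Hence $|\nabla E|\lesssim|k|+n\lesssim|k|+1/s$. Since $\Delta\in H^1$, the derivatives of $\alpha_0=\Delta/(2E)$ lie in the domain of $2E-K$. Differentiating the gap equation gives
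\be
(2E-K)\,\partial_j\phi=-2(\partial_jE)\,\phi.
\ee
By parity $\partial_j\phi$ is orthogonal to $\phi$, and $\|k\phi\|\lesssim1/s$ by (i). The spectral gap therefore implies
\[
s^{-2}\|\nabla\phi\|^2+\|k\nabla\phi\|^2\lesssim\|\nabla\phi\|/s.
\]
This proves the first two bounds in (iii).

After rescaling by $s$, the normalized nonnegative functions of $k$ with $\|k\phi\|\lesssim1/s$ and $\|\nabla\phi\|\lesssim s$ form a compact subset of $L^2$. Their overlap with any fixed Gaussian thus has a positive minimum, which proves the other two bounds in (iii).

The second derivatives of $\Delta$ are at most $\|rK\|\,\|r\alpha_0\|\lesssim s\sqrt n/d$. Both $\Sigma$ and the function $\sqrt{\xi^2+\Delta^2}$ of $(\xi,\Delta)$ are convex. The Hessian of $E_k$ is therefore at least
\[
\frac\xi E-C\,\frac\Delta E\,\frac{s\sqrt n}d\ge1-C\varepsilon\ge\frac12,
\]
which completes (ii).

\textit{Exchange hole.} Since $g_0(r)=n^{-1}\int_k\gamma_0\cos k\cdot r$, property (i) gives $1-g_0\lesssim h$. In real space $\gamma_0=\alpha_0*\alpha_0+\gamma_0*\gamma_0$. The bound $\|r\phi\|\lesssim s$ gives $|\phi*\phi(r)|\lesssim s/r$, and $|\gamma_0*\gamma_0|\le\|\gamma_0\|^2\lesssim\varepsilon n$. Hence $|g_0(r)|\lesssim s/r+\varepsilon$, which proves (iv).

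\end{document}
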